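\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\HA}{\mathbb A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}

\title[Jacquet modules of irreducible representations]{On Jacquet modules of irreducible representations of classical $p$-adic groups}
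\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50 (primary), 22E46, 20C08 (secondary)}

\begin{document}

\begin{abstract}
Let $G_n$ be a symplectic or split odd special orthogonal group over a non-archimedean local field. Mati\'c and Tadi\'c determined the Jacquet modules of representations of segment type of $G_n$. We extend their description to all irreducible representations. For tempered representations we obtain a closed formula, which is a signed sum over partial matchings. In general, we express every multiplicity in a Jacquet module through Kazhdan--Lusztig polynomials of a symmetric group and Kazhdan--Lusztig--Vogan polynomials of a real group $U(p,q)$, and we show that the former occur already for discrete series. Representations of segment type correspond to $U(1,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field whose characteristic is not two. For general linear groups over $F$ we follow the notation of \cite{Z}. Thus $\times$ is normalized parabolic induction, $m^*$ is the sum of the semisimplified Jacquet modules for maximal parabolic subgroups, and $\nu=|\det|_F$. Given an irreducible cuspidal representation $\rho$ and real numbers $a,b$ with $b-a\in\Z_{\ge0}$, we abbreviate the essentially square integrable representation $\delta([\nu^a\rho,\nu^b\rho])$ to $\delta[a,b]$. We put $\delta[a,a-1]=1$, and $\delta[a,b]=0$ for $b<a-1$. The Jacquet modules of $\delta[a,b]$ are given by
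\[
m^*(\delta[a,b])=\sum_{y\le b}\delta[y+1,b]\otimes\delta[a,y].
\]

We are interested in the counterpart of this formula for the groups $G_n=Sp(n,F)$ and $SO(2n+1,F)$, where $\mu^*$ takes the place of $m^*$. Mati\'c and Tadi\'c \cite{MT} found it for the irreducible subquotients of $\delta[-c,d]\rtimes\sigma$ with $\sigma$ cuspidal. Closed formulas are also known for strongly positive discrete series \cite{Ma1,MT} and, more generally, for Atobe's ladder representations \cite{At2}. A part of $\mu^*$ for a further family of discrete series is found in \cite{Ma2}. For general discrete series, the terms of $\mu^*$ with cuspidal first factor were determined in \cite{MT} and \cite{Xu}. In characteristic zero, Atobe \cite{At1} determined these terms for tempered representations, and showed how to reconstruct $\mu^*$ from their iterates. This gives a procedure which, for a representation with generic $L$-parameter, produces $\mu^*$ as a rational combination of standard modules.

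In this paper we give a closed formula for $\mu^*$ of a tempered representation, and we determine the irreducible constituents of $\mu^*(\pi)$, with multiplicities, for every irreducible $\pi$.

Our tool is the functor of Etingof, Freund and Ma \cite{EFM} from Harish-Chandra modules of $U(p,q)$ to modules over a graded Hecke algebra of type $B$. It has been studied on principal series \cite{MaX}, on spherical representations \cite{CT1} and on finite dimensional representations \cite{Zh}. We determine it on all standard and all irreducible modules with real infinitesimal character. The model for this is the theory of the analogous functors in type $A$ \cite{AS,Su,CT2,CW}; for the relation between Jacquet functors and translation functors in that setting see \cite{CW,Hu}. The closest earlier work for classical groups is that of Deng, Huang, Xu and Zhao \cite{DHXZ} (see also \cite{BT}). By comparing spaces of Langlands parameters, they match Kazhdan--Lusztig polynomials and translation functors for $U(p,q)$ with Kazhdan--Lusztig polynomials and Jacquet functors for $p$-adic classical groups. There $\rho$ is the trivial character, and the infinitesimal character is integral with positive entries (in the coordinates used below). Jacquet modules of discrete series do not stay in that range. We impose none of these restrictions, and we use neither endoscopy nor the geometry of $p$-adic parameters.

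The paper is organized as follows. Section 2 fixes the notation and reduces the problem to one self-dual $\rho$. Section 3 lists the facts about $U(p,q)$ which we use, and Section 4 establishes the properties of the functor. Tempered representations are treated in Section 5 and arbitrary irreducible representations in Section 6. In the last section we translate our parameters into admissible triples, compute some multiplicities for discrete series, and return to representations of segment type.

We now state the main results. Fix a self-dual $\rho$ and an irreducible cuspidal representation $\sigma$ of a classical group. Let $\alpha\ge0$ be the exponent for which $\nu^\alpha\rho\rtimes\sigma$ reduces. As in \cite{MT}, we assume that $\alpha\in\frac12\Z$; in characteristic zero this is known (see \cite{Ar,Xu}). Put $\beta=\alpha-\lfloor\alpha\rfloor\in\{0,\frac12\}$.

A \emph{signed sequence} is a pair $(x,s)$ with $x\in(\alpha+\Z)^N$, $s\in\{\pm1\}^N$ and $s_1+\dots+s_N=\lfloor\alpha\rfloor$, for some $N\ge0$. We call it \emph{admissible} if
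\[
s_1\beta\le x_1\le x_2\le\dots\le x_N,\qquad\text{and}\qquad s_i\ne s_{i+1}\ \text{ whenever }\ x_i=x_{i+1}.
\]
An admissible sequence is \emph{reduced} if $-\frac12$ occurs in $x$ at most once. We shall see that reduced sequences parametrize the irreducible tempered representations $T(x,s)$ supported on $\sigma$ and $\{\nu^t\rho:t\in\alpha+\Z\}$. The representation $T(x,s)$ is square integrable exactly when $x$ is strictly increasing. Its Jordan blocks along $\rho$ are then the non-zero numbers $2x_i+1$, and its $\epsilon$-function is given by the signs $(-1)^is_i$. For an admissible sequence which is not reduced, $T(x,s)$ is obtained by deleting initial pairs of entries $-\frac12$. If $x$ is weakly increasing and $(x,s)$ is not admissible, then $T(x,s)=0$.

For $x,y\in\R^N$ write $y\le x$ if $x-y\in\Z_{\ge0}^N$, and in that case put
\[
\Delta(y,x)=\delta[y_1+1,x_1]\times\dots\times\delta[y_N+1,x_N].
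\]
A \emph{matching} of a signed sequence $(y,s)$ is a set $\fm=\{(i_1,j_1),\dots,(i_m,j_m)\}$, possibly empty, of disjoint pairs of indices such that
\[
i<j,\qquad y_i>y_j,\qquad s_i\ne s_j\qquad\text{for all }(i,j)\in\fm .
\]
List the remaining indices as $k_1,\dots,k_l$ so that $y_{k_1}\le\dots\le y_{k_l}$, keeping the natural order among equal entries. Put $y^\fm=(y_{k_1},\dots,y_{k_l})$ and $s^\fm=(s_{k_1},\dots,s_{k_l})$, and let $\sgn(\fm)$ be the sign of the permutation $(i_1,j_1,\dots,i_m,j_m,k_1,\dots,k_l)$. Then for every admissible $(x,s)$ we have (Theorem \ref{thm:temp})
\begin{equation}\label{eq:main}
\mu^*(T(x,s))=\sum_{y\le x}\ \sum_{\fm}\ \sgn(\fm)\,\Delta(y,x)\otimes\Big(\prod_{(i,j)\in\fm}\delta[-y_j,y_i]\Big)\rtimes T(y^\fm,s^\fm),
\end{equation}
where $\fm$ runs over the matchings of $(y,s)$. Only finitely many terms are non-zero, and each of them is, up to sign, a tensor product of two standard modules.

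Now let $\pi$ be any irreducible representation supported on $\sigma$ and the real twists of $\rho$. Its Langlands data can be read as Langlands data $\gamma$ of an irreducible module $X(\gamma)$ of some $U(p,q)$, and we write $\pi=L(\gamma)$. Let $\omega$ be the infinitesimal character of $X(\gamma)$, and let $\Theta$ be a coherent family with $\Theta(\omega)=X(\gamma)$. Then (Theorem \ref{thm:jac})
\begin{equation}\label{eq:main2}
\mu^*(L(\gamma))=\sum_{\tau,\gamma'}\Big(\sum_{y\le\omega}[\Delta(y,\omega):\tau]\,[\Theta(y):X(\gamma')]\Big)\ \tau\otimes L(\gamma').
\end{equation}
Here $\tau$ runs over the irreducible representations of general linear groups, and $\gamma'$ over those Langlands data of $U(p,q)$ which satisfy the explicit inequalities of Section 6. The terms with non-zero coefficient are irreducible and mutually inequivalent. The two multiplicities in \eqref{eq:main2} are computed from Kazhdan--Lusztig and Kazhdan--Lusztig--Vogan polynomials, respectively. This is less elementary than the answer in \cite{MT}, and necessarily so: the total dimension of the intersection cohomology of any Schubert variety of type $A$ is a multiplicity in the Jacquet module of a discrete series (Proposition \ref{prop:KL}).

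\section{Notation}

We fix one of the two series of groups $G_n$. Let $R$ and $R(G)$ be the sums of the Grothendieck groups of smooth finite length representations of the groups $GL(n,F)$ and $G_n$, respectively. Normalized induction from standard parabolic subgroups gives the product $\times$ on $R$ and the action $\rtimes$ of $R$ on $R(G)$. Normalized Jacquet modules give $m^*\colon R\to R\otimes R$ and $\mu^*\colon R(G)\to R\otimes R(G)$. In $R(G)$ we have $\tau\rtimes\pi=\tilde\tau\rtimes\pi$. We also have the structural formula of \cite{T1},
\begin{equation}\label{eq:tadic}
\mu^*(\tau\rtimes\pi)=M^*(\tau)\rtimes\mu^*(\pi),
\end{equation}
where $M^*(\tau)=\sum\tau_1\times\tilde\tau_3\otimes\tau_2$ if $(m^*\otimes1)m^*(\tau)=\sum\tau_1\otimes\tau_2\otimes\tau_3$.

Let $\rho_1,\dots,\rho_m$ be irreducible unitary cuspidal representations with $\rho_i\not\cong\rho_j,\tilde\rho_j$ for $i\ne j$. Consider the tuples $(\pi_1,\dots,\pi_m)$ in which $\pi_j$ is irreducible and supported on $\sigma$ and the real twists of $\rho_j,\tilde\rho_j$. By \cite[Theorem 9.3]{J}, there is a bijection $\Psi$, compatible with the Langlands classification, from these tuples to the irreducible representations supported on $\sigma$ and all these twists. If $\mu^*(\pi_j)=\sum\tau_j\otimes\pi_j'$ are the decompositions into irreducible terms, then
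\[
\mu^*(\Psi(\pi_1,\dots,\pi_m))=\sum\tau_1\times\dots\times\tau_m\otimes\Psi(\pi'_1,\dots,\pi'_m).
\]
If $\rho_j$ is not self-dual, then $\tau\mapsto\tau\rtimes\sigma$ is a bijection from the irreducible representations supported on the real twists of $\rho_j$ to the possible $\pi_j$ (see \cite[Section 2]{AM}). In that case \eqref{eq:tadic} reduces the problem to general linear groups.

From now on we therefore fix $\rho\cong\tilde\rho$, $\sigma$ and $\alpha$ as in the introduction. Let $R_\rho\subseteq R$ be spanned by the irreducible representations supported on $\{\nu^t\rho:t\in\R\}$, and $R_{\rho,\sigma}\subseteq R(G)$ by those supported on this set and $\sigma$. An element of $R_\rho$ is determined by its semisimplified minimal Jacquet module (see \cite{Z} or \cite[Section 2.1]{At1}). For irreducible $\tau\in R_\rho$, let $e(\tau)$ be the sum of the exponents in its cuspidal support. By Casselman's criterion, an irreducible $\pi\in R_{\rho,\sigma}$ is tempered (resp.\ square integrable) if and only if $e(\tau)\ge0$ (resp.\ $e(\tau)>0$) for all irreducible $\tau\otimes\pi'\le\mu^*(\pi)$ with $\tau\ne1$.

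Let $W_n$ be the group of signed permutations, generated by the transpositions $r_i=(i,i+1)$, $i<n$, and the last sign change $r_n$. The graded Hecke algebra $\HH_n=\CC[W_n]\otimes\CC[z_1,\dots,z_n]$ is defined by the relations
\begin{equation}\label{eq:hecke}
r_iz_i-z_{i+1}r_i=1\quad(i<n),\qquad r_nz_n+z_nr_n=2\alpha,\qquad r_iz_j=z_jr_i\quad(j\ne i,i+1).
\end{equation}
Let $\HA_k$ be the subalgebra generated by $S_k$ and $z_1,\dots,z_k$, so that $\HA_k\otimes\HH_{n-k}\subseteq\HH_n$. We consider only finite dimensional modules on which the $z_i$ have real eigenvalues.

We use the following result of Heiermann \cite{He} and Solleveld \cite[Theorem B]{So}. \emph{The groups $R_\rho$ and $R_{\rho,\sigma}$ are identified with the sums of the Grothendieck groups of the algebras $\HA_k$ and $\HH_n$, respectively. Irreducible representations correspond to simple modules, parabolic induction to induction, and Jacquet modules to restriction. The representation $\nu^t\rho$ corresponds to the character $z_1\mapsto t$, and $\sigma$ to the simple module of $\HH_0=\CC$.} The cocycle in \cite{So} is trivial for our groups by \cite{He}, and the parameters in \eqref{eq:hecke} are fixed by the reducibility points in rank one. For $\alpha=0$ the identification involves a labelling of the two constituents of $\rho\rtimes\sigma$, which we fix. The representation $\delta[a,b]$ corresponds to the character on which the symmetric group is trivial and $(z_1,z_2,\dots)=(b,b-1,\dots,a)$.

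\section{Representations of real unitary groups}

Let $V=V_+\oplus V_-$ be the Hermitian space of $U(p,q)$, with $\dim V_+=p$, $\dim V_-=q$ and $N=p+q$. Let $J$ act as $\pm1$ on $V_\pm$. Write $\fg=\End(V)=\fk\oplus\fp$, where $\fk$ commutes and $\fp$ anticommutes with $J$, and put $K=GL(V_+)\times GL(V_-)$. Define a character $\chi$ of $\fk$ by
\begin{equation}\label{eq:chi}
\chi(A)=\chi_+\tr(A|V_+)+\chi_-\tr(A|V_-),\qquad \chi_\pm=-\frac12\pm\Big(\alpha-\frac{p-q}2\Big).
\end{equation}
Note that $2\chi_-$ and $\chi_+-\chi_-$ are integers. Let $\cC_{p,q}$ be the category of $\fg$-modules obtained by twisting with the character $\chi_-\tr$ the finite length $(\fg,K)$-modules whose constituents have real infinitesimal character. On such a module, the action of $\fk$ twisted by $-\chi$ integrates to $K$. The twist by $\chi_-\tr$ only shifts the usual parameters by a constant, and all parameters below refer to the twisted modules.

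Infinitesimal characters are elements of $\R^N$ up to permutation. We normalize the Casimir element $C=\sum E_{ab}E_{ba}+\text{const}$ so that it acts by $\sum x_i^2$ at the infinitesimal character $x$. A \emph{coherent family} is a map $\Theta$ from a coset of $\Z^N$ in $\R^N$ to the Grothendieck group of $\cC_{p,q}$ such that $\Theta(y)$ has infinitesimal character $y$, and $\Theta(y)\otimes E=\sum_\lambda\Theta(y+\lambda)$ for every algebraic representation $E$ of $GL(V)$. The sum is over the weights of $E$, with multiplicities.

The stabilizer $P$ of an isotropic line has Levi factor $\CC^\times\times U(p-1,q-1)$. For $a,b\in\R$ with $a+b\in\Z$, let $\xi(a,b)$ be the character $w\mapsto(w/|w|)^{a+b}|w|^{b-a}$ of $\CC^\times$. For $X\in\cC_{p-1,q-1}$, normalized induction gives $\xi(a,b)\rtimes X\in\cC_{p,q}$. It adjoins $a$ and $b$ to the infinitesimal character, and $C$ acts on it by the endomorphism induced from $a^2+b^2+C|_X$.

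We need the following four standard facts.

\smallskip
(U1) \emph{Limits of discrete series} \cite[Chapter XII]{Kn}. Let $s\in\{\pm1\}^N$ have sum $p-q$. Choose an orthogonal basis with $Jv_i=s_iv_i$, and take the roots $e_j-e_i$, $i<j$, as positive. Let $\varrho_c$ and $\varrho_n$ be the half-sums of the compact and non-compact positive roots. There is a coherent family $\Theta_s$ on $(\alpha+\Z)^N$ whose value at a weakly increasing $x$ is the limit of discrete series attached to $x$ and this positive system. This value is zero if $x_i=x_{i+1}$ and $s_i=s_{i+1}$ for some $i$. Otherwise it is irreducible, it contains the $\fk$-type of highest weight $\Lambda=x+\varrho_n-\varrho_c$, and the highest weight of each of its $\fk$-types is $\Lambda$ plus a sum of positive roots.

\smallskip
(U2) \emph{The Hecht--Schmid identities} (\cite{Sch}, \cite[Section 8.4]{V1}). Let $(y',s')$ be obtained from $(y,s)$ by interchanging the places $i$ and $i+1$ in both sequences, and $(y'',s'')$ by deleting these places. For all $y\in(\alpha+\Z)^N$,
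\[
\Theta_s(y)+\Theta_{s'}(y')=\begin{cases}0&\text{if }s_i=s_{i+1},\\ \xi(y_i,y_{i+1})\rtimes\Theta_{s''}(y'')&\text{if }s_i\ne s_{i+1}.\end{cases}
\]

(U3) \emph{The Langlands classification} (\cite[Chapter XIV]{Kn}, \cite[Section 3]{Pa}). A \emph{datum} $\gamma$ consists of a multiset of real pairs $(a_k,b_k)$, $1\le k\le r$, and the parameter $(x,s)$, as in (U1), of a non-zero limit of discrete series of $U(p-r,q-r)$. We require $a_k+b_k\in\Z$, $a_k\le b_k$, and $a_k\notin\alpha+\Z$ if $a_k=b_k$. Order the pairs by decreasing $b_k-a_k$. Then
\[
I(\gamma)=\xi(a_1,b_1)\rtimes\dots\rtimes\xi(a_r,b_r)\rtimes\Theta_s(x)
\]
has a unique irreducible quotient $X(\gamma)$, and is irreducible if $a_k=b_k$ for all $k$. The map $\gamma\mapsto X(\gamma)$ is a bijection onto the irreducible objects of $\cC_{p,q}$. There are finitely many data with a given infinitesimal character, and the matrix $[I(\gamma):X(\gamma')]$ is unitriangular for a suitable order. The entries of its inverse are given by the values at $1$ of the Kazhdan--Lusztig--Vogan polynomials \cite{LV,V2,ABV}.

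\smallskip
(U4) \emph{Translation to a wall} \cite[Sections 7.2 and 7.3]{V1}. Let $y,y^0\in(\alpha+\Z)^N$ be strictly and weakly increasing, respectively. The translation functor from $y$ to $y^0$ takes $\Theta(y)$ to $\Theta(y^0)$ for every coherent family $\Theta$. It takes an irreducible module to an irreducible module or to zero, and it is injective on the irreducible modules which it does not annihilate.

\smallskip
Letting the $N$ entries $a_k,b_k,x_i$ of a datum vary by integers gives a coherent family through $I(\gamma)$. By (U3), an integral combination of such families, with the entries suitably reordered, is a coherent family through $X(\gamma)$.

\section{The functor of Etingof, Freund and Ma}

For $X\in\cC_{p,q}$ put $X^{(n)}=X\otimes(V^*)^{\otimes n}$, with the factors numbered $0,\dots,n$, and
\[
\Phi_n(X)=\{v\in X^{(n)}:Av=\chi(A)v\text{ for all }A\in\fk\}=\Hom_\fk(\chi\otimes V^{\otimes n},X).
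\]
This is an exact functor to finite dimensional spaces. Let $S_n$ permute the factors $V^*$, and let $r_n$ act by $J$ on the last one. Let $C_i$ be the action of $C$ on the factors $0,\dots,i$, and let $\Omega_{ji}$ be $\sum E_{ab}\otimes E_{ba}$ acting on the factors $j$ and $i$. Put
\begin{equation}\label{eq:z}
z_i=\frac{C_{i-1}-C_i+1}2=-\sum_{0\le j<i}\Omega_{ji}-\frac{N-1}2 .
\end{equation}
These operators commute with $\fk$, so they preserve $\Phi_n(X)$. The eigenvalues of the $z_i$ are real. The next lemma is the construction of \cite{EFM}. We include the computation because the normalization matters.

\begin{lemma}
These operators make $\Phi_n(X)$ an $\HH_n$-module.
\end{lemma}

\begin{proof}
The $C_i$ commute with each other, and $r_i$ commutes with $C_j$ for $j\ne i$. For $i<n$ we have $r_i=\Omega_{i,i+1}$, so $r_iz_ir_i=z_{i+1}+r_i$. It remains to check the middle relation in \eqref{eq:hecke}. Since $J$ anticommutes with $\fp$, we have $r_nz_n+z_nr_n=2r_nz_n^\fk$, where $z_n^\fk$ is the right-hand side of \eqref{eq:z} formed with the $E_{ab}\in\fk$ only. On $\Phi_n(X)$, the action of $E_{ab}\in\fk$ on the factors $0,\dots,n-1$ equals $\chi(E_{ab})$ minus its action on the factor $n$. Thus $z_n^\fk$ agrees on $\Phi_n(X)$ with the operator on the last factor which acts on $V_\pm^*$ by
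\[
\chi_\pm+\dim V_\pm-\frac{N-1}2=\pm\alpha .
\]
This operator is $\alpha r_n$.
\end{proof}

If $X$ has infinitesimal character $x$, the action of $\mathrm{id}_V\in\fk$ shows that $\Phi_n(X)=0$ unless $n=\sum x_i-\chi(\mathrm{id}_V)$. So $\Phi=\sum_n\Phi_n$ defines a homomorphism from the Grothendieck group of $\cC_{p,q}$ to $R_{\rho,\sigma}$.

\begin{proposition}\label{prop:irr}
If $X$ is irreducible, then $\Phi(X)$ is irreducible or zero. If $X$ and $X'$ are irreducible, have the same infinitesimal character and satisfy $\Phi(X)=\Phi(X')\ne0$, then $X\cong X'$.
\end{proposition}

\begin{proof}
We begin with the classical argument for the action of $U(\fg)^K$ on a multiplicity space. The module $X^{(n)}$ is simple over $B=U(\fg)\otimes\End((V^*)^{\otimes n})$. The group $K$ acts on $B$ by conjugation and on $X^{(n)}$ by the action twisted by $-\chi$, and $\Phi_n(X)$ is the space of $K$-fixed vectors. If $0\ne v\in\Phi_n(X)$, then $u\mapsto uv$ is a $K$-equivariant surjection $B\to X^{(n)}$, so $B^Kv=\Phi_n(X)$. Thus $\Phi_n(X)$ is simple over $B^K$, or zero.

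Suppose that $X'\not\cong X$ and $0\ne v'\in\Phi_n(X')$. Then $(v,v')$ generates $X^{(n)}\oplus X'^{(n)}$, and in the same way some $u\in B^K$ satisfies $uv=v$ and $uv'=0$. Hence no isomorphism of $B^K$-modules takes $v$ to $v'$.

Let $B'\subseteq B^K$ be the subalgebra generated by $W_n$, the $z_i$ and the centre of $U(\fg)$. Let $\mathcal I$ be the left ideal of $B$ generated by the elements $A\otimes1+1\otimes A-\chi(A)$, $A\in\fk$. It is $K$-stable and annihilates $\Phi_n(X)$. The centre of $U(\fg)$ acts through the infinitesimal character, so both assertions will follow from
\begin{equation}\label{eq:gen}
B^K=B'+\mathcal I^K .
\end{equation}

Let $B_m$ be the filtration of $B$ by the degree in $U(\fg)$. Through the trace form, the symbol of $u\in B_m$ is a polynomial map $\fg\to\End((V^*)^{\otimes n})$, homogeneous of degree $m$. Denote its restriction to $\fp$ by $\bar u$. If $\bar u=0$, then $u\in B_{m-1}(\fk\otimes1)+B_{m-1}\subseteq B_{m-1}+\mathcal I$. If in addition $u$ is $K$-invariant, then $u\in B_{m-1}^K+\mathcal I^K$. By induction on $m$, it is thus enough to show that every $K$-equivariant polynomial map $\fp\to\End((V^*)^{\otimes n})$, homogeneous of degree $m$, equals $\bar u$ for some $u\in B'\cap B_m$.

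By polarization, the value of such a map at $Y\in\fp$ is the contraction of $Y^{\otimes m}$ with a $K$-invariant element of $\End(V^{\otimes(m+n)})$. By the first fundamental theorem for $GL(V_+)\times GL(V_-)$, these invariants are spanned by the products of permutations and copies of $J$. So our maps are spanned by products of
\begin{itemize}
\item elements of $W_n$,
\item the operators $Y^{(i)}$ by which $Y$ acts on the $i$-th factor,
\item traces of words in $J$ and $Y$.
\end{itemize}
Since $JY=-YJ$, such a trace is $\pm\tr Y^k$ or $\pm\tr JY^k$, and the latter vanishes for $k>0$. Now $Y^{(i)}=-\bar z_i$, and $\tr Y^k$ is the symbol of a central element of degree $k$. This proves \eqref{eq:gen}.
\end{proof}

For principal series, the following proposition should be compared with \cite{MaX,CT1}.

\begin{proposition}\label{prop:ind}
For $X\in\cC_{p-1,q-1}$ we have $\Phi(\xi(a,b)\rtimes X)=\delta[-a,b]\rtimes\Phi(X)$ in $R_{\rho,\sigma}$.
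\end{proposition}

\begin{proof}
Put $I=\xi(a,b)\rtimes X$ and $m=a+b+1$. Write $V^*=\ell\oplus V'^*\oplus J\ell$, where $\ell$ is the $P$-stable line and $V'$ is the space of $U(p-1,q-1)$. The intersection of $P$ with $U(p)\times U(q)$ is $U(1)\times U(p-1)\times U(q-1)$. The group $U(1)$ has weight $a+b$ on $\xi(a,b)$, weight $-1$ on $\ell\oplus J\ell$, and weight $\chi_++\chi_-=-1$ on $\chi$. On the other two factors, $\chi$ restricts to the character \eqref{eq:chi} for $(p-1,q-1)$.

By Frobenius reciprocity, evaluation at the identity identifies $\Phi_n(I)$ with the space of vectors in $\xi(a,b)\otimes X\otimes(V^*)^{\otimes n}$ which transform by this restriction of $\chi$. In such a vector exactly $m$ factors lie in $\ell\oplus J\ell$. So $\Phi_n(I)=0$ unless $0\le m\le n$, and in that case
\begin{equation}\label{eq:W}
\Phi_n(I)=\CC[W_n]\otimes_{\CC[S_m\times W_{n-m}]}\big(\ell^{\otimes m}\otimes\Phi_{n-m}(X)\big)
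\end{equation}
as a $W_n$-module.

We compute the action of the $z_i$ on the subspace $\ell^{\otimes m}\otimes\Phi_{n-m}(X)$. The $P$-stable filtration of $V^*$ gives a filtration of $I\otimes V^*$, functorial in $X$, with successive quotients
\begin{equation}\label{eq:filt}
\xi(a-1,b)\rtimes X,\qquad \xi(a,b)\rtimes(X\otimes V'^*),\qquad \xi(a,b-1)\rtimes X .
\end{equation}
The first of them is the submodule coming from $\ell$. Hence $\ell^{\otimes m}$ gives a submodule $I'=\xi(a-m,b)\rtimes X$ of $I^{(m)}$. On it $S_m$ acts trivially and, for $i\le m$, $z_i$ acts by
\[
\tfrac12\big((a-i+1)^2-(a-i)^2+1\big)=a-i+1 .
\]
So $\HA_m$ acts on $I'$ by the character $\delta[-b,a]$. The subspace in question is $\Phi_{n-m}(I')$, which is stable under $\HA_m\otimes\HH_{n-m}$.

Iterating \eqref{eq:filt}, we get a filtration of $I'^{(n-m)}$ stable under $C_m,\dots,C_n$. By the weight count above, the only quotient with a non-zero $\chi$-eigenvector is
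\[
\xi(a-m,b)\rtimes\big(X\otimes(V'^*)^{\otimes(n-m)}\big).
\]
On it, $C_{m+j}$ is induced from the operator $C_j$ for $X$, plus the constant $(a-m)^2+b^2$. By \eqref{eq:z}, $z_{m+j}$ therefore acts on our subspace as $z_j$ acts on $\Phi_{n-m}(X)$. We obtain a homomorphism
\[
\HH_n\otimes_{\HA_m\otimes\HH_{n-m}}\big(\delta[-b,a]\otimes\Phi_{n-m}(X)\big)\longrightarrow\Phi_n(I),
\]
which is bijective by \eqref{eq:W}. Finally, $\delta[-b,a]$ is the contragredient of $\delta[-a,b]$.
\end{proof}

\begin{proposition}\label{prop:coh}
For every coherent family $\Theta$ and every $x$ in its domain,
\[
\mu^*(\Phi(\Theta(x)))=\sum_{y\le x}\Delta(y,x)\otimes\Phi(\Theta(y)).
\]
\end{proposition}

\begin{proof}
The sum is finite, since $\Phi(\Theta(y))=0$ when $\sum y_i<\chi(\mathrm{id}_V)$.

The algebra $\HA_k$ acts on $X^{(k)}$ by $\fg$-endomorphisms. So $X^{(k)}$ has a class $[X^{(k)}]$ in the tensor product of $R_\rho$ with the Grothendieck group of $\cC_{p,q}$, and this class is additive in $X$. By definition, the restriction of $\Phi_n(X)$ to $\HA_k\otimes\HH_{n-k}$ is $\Phi_{n-k}(X^{(k)})$. Hence $\mu^*(\Phi(X))=\sum_k(1\otimes\Phi)[X^{(k)}]$, and it suffices to prove
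\begin{equation}\label{eq:tensor}
[\Theta(x)^{(k)}]=\sum_{y\le x,\ \sum(x_i-y_i)=k}\Delta(y,x)\otimes\Theta(y).
\end{equation}

Let $D_tX$ be the generalized $t$-eigenspace of $z_1$ on $X\otimes V^*$. This is an exact functor. We have $\Theta(y)\otimes V^*=\sum_i\Theta(y-e_i)$, and passing from $y$ to $y-e_i$ lowers the value of $C$ by $2y_i-1$. By \eqref{eq:z},
\[
D_t\Theta(y)=\sum_{i:\,y_i=t}\Theta(y-e_i).
\]
The generalized $(t_1,\dots,t_k)$-weight space of $X^{(k)}$ is $D_{t_k}\cdots D_{t_1}X$. For $\Theta(x)$ it equals $\sum_yc_y\Theta(y)$, where $c_y$ is the number of ways to go from $x$ to $y$ in $k$ steps, lowering by one an entry equal to $t_j$ at step $j$. This is the number of shuffles of the sequences $(x_i,x_i-1,\dots,y_i+1)$ which give $(t_1,\dots,t_k)$, that is, the multiplicity of this weight in $\Delta(y,x)$. So the two sides of \eqref{eq:tensor} have the same weights. Since elements of $R_\rho$ are determined by their weights, the two sides are equal.
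\end{proof}

\section{Jacquet modules of tempered representations}

From now on we take $p-q=\lfloor\alpha\rfloor$, except in Remark \ref{rem:seg}. For any signed sequence $(y,s)$ we define
\[
T(y,s)=\Phi(\Theta_s(y))\in R_{\rho,\sigma}.
\]
In the notation of (U2), Proposition \ref{prop:ind} gives
\begin{equation}\label{eq:HS}
T(y,s)+T(y',s')=\begin{cases}0&\text{if }s_i=s_{i+1},\\ \delta[-y_{i+1},y_i]\rtimes T(y'',s'')&\text{if }s_i\ne s_{i+1}.\end{cases}
\end{equation}
We first check that this definition agrees with the conventions of the introduction.

\begin{lemma}\label{lem:nonzero}
Let $(x,s)$ be a signed sequence with $x$ weakly increasing.
\begin{enumerate}
\item $T(x,s)$ is irreducible if $(x,s)$ is admissible, and zero otherwise.
\item If $(x,s)$ is admissible and $x_1=x_2=-\frac12$, then deleting the first two places does not change $T(x,s)$.
\item If $(x,s)$ is reduced, then $T(x,s)=\sigma$ if and only if $x=(\beta,\beta+1,\dots,\alpha-1)$ and $s=(1,\dots,1)$. These sequences are empty for $\alpha<1$.
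\end{enumerate}
\end{lemma}

\begin{proof}
The case $N=0$ is clear. By (U1) we may assume that $\Theta_s(x)\ne0$.

The irreducible $K$-modules occurring in the tensor powers of $V$ are those whose highest weight has non-negative entries. So $T(x,s)\ne0$ if and only if $\Theta_s(x)$ has a $\fk$-type with highest weight in $\chi+\Z_{\ge0}^N$. The $i$-th coordinate of $\varrho_n-\varrho_c$ is $\frac{s_i}2(\sum_{j>i}s_j-\sum_{j<i}s_j)$. Hence $\lambda=\Lambda-\chi$ has coordinates
\begin{equation}\label{eq:lambda}
\lambda_i=x_i-s_i(\beta+s_1+\dots+s_{i-1}).
\end{equation}
Adding positive roots does not increase the first coordinate. So $T(x,s)\ne0$ forces $\lambda_1\ge0$, that is, $x_1\ge s_1\beta$.

Conversely, let $\lambda_1\ge0$. If $j$ is the first index with $s_j=-s_1$, then
\[
\lambda_j=x_j+s_1\beta+j-1\ge2s_1\beta+1\ge0 .
\]
Since $\lambda$ is dominant for $K$, it increases weakly along the indices of each sign. So all $\lambda_i\ge0$ and $T(x,s)\ne0$. With Proposition \ref{prop:irr} this proves (1).

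In (2) we have $\beta=\frac12$, $s_1=-1$ and $s_2=1$. Apply \eqref{eq:HS} with $i=1$. The sequence $(x',s')$ is not admissible and $\delta[\frac12,-\frac12]=1$, so (2) follows.

For admissible $(x,s)$, the argument for (1) shows that $T(x,s)$ is an $\HH_n$-module with $n=\sum\lambda_i$. So it equals $\sigma$ if and only if $\lambda=0$. If $\lambda=0$ and $s_i\ne s_{i+1}$, then \eqref{eq:lambda} gives $x_i+x_{i+1}=-1$, hence $x_i=x_{i+1}=-\frac12$. For a reduced sequence with $\lambda=0$ all signs are therefore equal, and (3) follows from \eqref{eq:lambda}.
\end{proof}

The identities \eqref{eq:HS} have the form of the relations in a Clifford algebra, and the next lemma is Wick's theorem for them.

\begin{lemma}\label{lem:wick}
For every signed sequence $(y,s)$,
\[
T(y,s)=\sum_\fm\sgn(\fm)\Big(\prod_{(i,j)\in\fm}\delta[-y_j,y_i]\Big)\rtimes T(y^\fm,s^\fm),
\]
where $\fm$ runs over the matchings of $(y,s)$.
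\end{lemma}

\begin{proof}
We use induction on the number of pairs $i<j$ with $y_i>y_j$. If there is none, the only matching is the empty one. Otherwise choose $i$ with $y_i>y_{i+1}$, and form $(y',s')$ and $(y'',s'')$. Both have fewer such pairs.

The transposition of $i$ and $i+1$ maps the matchings of $(y,s)$ not containing $(i,i+1)$ bijectively to the matchings of $(y',s')$. It preserves the induced representation in the formula and reverses the sign. Matchings containing $(i,i+1)$ exist only if $s_i\ne s_{i+1}$. In that case, deleting this pair maps them bijectively to the matchings of $(y'',s'')$. It preserves the sign and removes the factor $\delta[-y_{i+1},y_i]$. Thus the right-hand side satisfies \eqref{eq:HS} at the index $i$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:temp}
Let $(x,s)$ be an admissible signed sequence.
\begin{enumerate}
\item[$(A1)$] The Jacquet modules of $T(x,s)$ are given by \eqref{eq:main}.
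\item[$(A2)$] $T(x,s)$ is irreducible and tempered. For reduced $(x,s)$, it is square integrable if and only if $x$ is strictly increasing.
\item[$(A3)$] Put $g(t)=u^{t+1/2}-u^{-t-1/2}$, where $u$ is an indeterminate. If $T(x,s)$ is a subquotient of $\nu^{t_1}\rho\times\dots\times\nu^{t_n}\rho\rtimes\sigma$, then all $t_j\in\alpha+\Z$ and
\[
\sum_{i=1}^Ng(x_i)=\sum_{t=\beta}^{\alpha-1}g(t)+(u^{1/2}-u^{-1/2})\sum_{j=1}^n(u^{t_j}+u^{-t_j}).
\]
\item[$(A4)$] Distinct reduced sequences give inequivalent representations.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:coh} gives
\begin{equation}\label{eq:short}
\mu^*(T(x,s))=\sum_{y\le x}\Delta(y,x)\otimes T(y,s),
\end{equation}
and $(A1)$ follows from Lemma \ref{lem:wick}.

A constituent $\tau$ of $\Delta(y,x)$ satisfies
\[
2e(\tau)=\sum_i\big((x_i+\tfrac12)^2-(y_i+\tfrac12)^2\big).
\]
Consider a non-zero term $(y,\fm)$ of \eqref{eq:main}. If $i$ is unmatched, then $-\frac12\le y_i\le x_i$ by Lemma \ref{lem:nonzero}. If $(i,j)\in\fm$, then $y_i>y_j$ and $y_i+y_j\ge-1$, so
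\[
|y_j+\tfrac12|\le y_i+\tfrac12\le x_i+\tfrac12\le x_j+\tfrac12 .
\]
Every summand of $2e(\tau)$ is therefore non-negative, and $T(x,s)$ is tempered.

Let $x$ be strictly increasing. Then the $j$-th summand is positive for each $(i,j)\in\fm$. If $\fm$ is empty, some summand is positive unless $y=x$. So $T(x,s)$ is square integrable. On the other hand, let $(x,s)$ be reduced with $x_i=x_{i+1}$. Then $x_i\ge0$, and by \eqref{eq:HS} $T(x,s)$ is a summand of the unitary representation $\delta[-x_i,x_i]\rtimes T(x'',s'')$. By Frobenius reciprocity and Casselman's criterion, it is not square integrable. This proves $(A2)$.

For $(A3)$, choose an irreducible $\tau\otimes\sigma\le\mu^*(T(x,s))$. The exponents of $\tau$ are the $t_j$, up to order and signs. The representation $\tau$ occurs in $\Delta(y,x)$ for some term $(y,\fm)$ of \eqref{eq:main} whose second factor is $\sigma$. In particular $t_j\in\alpha+\Z$. For this term, $y_i+y_j=-1$ for all $(i,j)\in\fm$, and $T(y^\fm,s^\fm)=\sigma$. Since $g(t)+g(-1-t)=0$, Lemma \ref{lem:nonzero} gives $\sum g(y_i)=\sum_{t=\beta}^{\alpha-1}g(t)$. Now $(A3)$ follows from
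\[
g(t)-g(t-1)=(u^{1/2}-u^{-1/2})(u^t+u^{-t}).
\]

The $g(t)$ with $t\ge0$ are linearly independent and $g(-\frac12)=0$. By $(A3)$, $T(x,s)$ thus determines the non-negative entries of $x$. For a reduced sequence, the congruence $N\equiv\lfloor\alpha\rfloor\pmod2$ decides whether $-\frac12$ occurs. So $x$ is determined. Then $s$ is determined by Proposition \ref{prop:irr} and (U3), which proves $(A4)$.
\end{proof}

As an illustration, we write out the part $s_{GL}$ of $\mu^*$ with second factor $\sigma$ when the reducibility is at zero.

\begin{corollary}
Let $\alpha=0$ and let $(x,s)$ be admissible. Then $s_{GL}(T(x,s))=\operatorname{Pf}(Q)\otimes\sigma$, where $Q$ is the skew-symmetric matrix over $R$ whose entries for $i<j$ are
\[
Q_{ij}=\sum_{t=0}^{x_i}\delta[t+1,x_i]\times\delta[-t,x_j]\quad\text{if }s_i\ne s_j,\qquad Q_{ij}=0\quad\text{if }s_i=s_j .
\]
\end{corollary}

\begin{proof}
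By Lemma \ref{lem:nonzero}, a term of \eqref{eq:main} has second factor $\sigma$ exactly when all indices are matched and each pair has $(y_i,y_j)=(t,-1-t)$ with $0\le t\le x_i$. The sum of these terms is the expansion of the Pfaffian.
\end{proof}

\section{Jacquet modules of general irreducible representations}

Let $\gamma$ be a datum as in (U3), with pairs $(a_k,b_k)$ and signed sequence $(x,s)$. We call $\gamma$ \emph{admissible} if $(x,s)$ is admissible and $a_k+b_k\ge-1$ for all $k$. By Proposition \ref{prop:ind},
\[
S(\gamma):=\Phi(I(\gamma))=\delta[-a_1,b_1]\times\dots\times\delta[-a_r,b_r]\rtimes T(x,s).
\]
By Lemma \ref{lem:nonzero}, this is non-zero exactly when $\gamma$ is admissible. In that case consider
\[
T_\gamma=\Big(\prod_{a_k=b_k}\delta[-a_k,a_k]\Big)\rtimes T(x,s).
\]
It is tempered by $(A2)$. It is the image of an irreducible module by (U3), so it is irreducible by Proposition \ref{prop:irr}. Each of the other factors $\delta[-a_k,b_k]$ is either $1$ or has positive central exponent. So $S(\gamma)$ is the class of a standard module with tempered part $T_\gamma$. We denote its Langlands quotient by $L(\gamma)$.

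\begin{lemma}\label{lem:inj}
An admissible datum $\gamma$ is determined by $L(\gamma)$ and the infinitesimal character of $X(\gamma)$.
\end{lemma}

\begin{proof}
By the Langlands classification for $G_n$, the representation $L(\gamma)$ determines $T_\gamma$ and the pairs with $a_k<b_k$ and $a_k+b_k\ge0$. The exponents of $T_\gamma$ outside $\alpha+\Z$ determine the pairs with $a_k=b_k\ge0$. By \eqref{eq:tadic}, $\mu^*(T_\gamma)$ has constituents $\tau\otimes\pi'$ in which the exponents of $\tau$ lie outside $\alpha+\Z$ and those of $\pi'$ lie in $\alpha+\Z$, and each of them has $\pi'=T(x,s)$. By $(A4)$, this determines $(x,s)$ up to the number of initial pairs $(-\frac12,-\frac12)$, whose signs are necessarily $(-1,1)$.

The remaining entries of the infinitesimal character split in a unique way into pairs $\{a,-1-a\}$. Such a pair is one of the $(a_k,b_k)$, except when $a=-\frac12\in\alpha+\Z$. In that case it is an initial pair of $x$.
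\end{proof}

\begin{theorem}\label{thm:class}
Let $\gamma$ be a datum for $U(p,q)$, where $p-q=\lfloor\alpha\rfloor$.
\begin{enumerate}
\item[$(B1)$] $\Phi(X(\gamma))=L(\gamma)$ if $\gamma$ is admissible, and $\Phi(X(\gamma))=0$ otherwise.
\item[$(B2)$] For admissible $\gamma$, the decomposition of $S(\gamma)$ into inequivalent irreducible representations is
\[
S(\gamma)=\sum_{\gamma'\ \mathrm{admissible}}[I(\gamma):X(\gamma')]\,L(\gamma').
\]
\item[$(B3)$] As $(p,q)$ and $\gamma$ vary, the $L(\gamma)$ exhaust the irreducible representations in $R_{\rho,\sigma}$. The tempered ones are the $T_\gamma$. The tempered ones with exponents in $\alpha+\Z$ are the $T(x,s)$ with $(x,s)$ reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\gamma$ is not admissible, then $\Phi(I(\gamma))=0$, so $\Phi(X(\gamma))=0$ by exactness.

Let $\Gamma$ be the finite set of admissible data with a given infinitesimal character, and let $\gamma\in\Gamma$. The representation $L(\gamma)$ occurs in $\Phi(I(\gamma))$. By Proposition \ref{prop:irr} and the first paragraph, there is $f(\gamma)\in\Gamma$ with
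\[
L(\gamma)=\Phi(X(f(\gamma))),\qquad [I(\gamma):X(f(\gamma))]\ne0 .
\]
Lemma \ref{lem:inj} shows that $f$ is injective, hence a permutation of $\Gamma$. The multiplicity matrix is unitriangular, so $f$ is the identity. This proves $(B1)$. Applying $\Phi$ to the decomposition of $I(\gamma)$ and using Lemma \ref{lem:inj}, we get $(B2)$.

An irreducible $\pi\in R_{\rho,\sigma}$ is a subquotient of some $\nu^{t_1}\rho\times\dots\times\nu^{t_n}\rho\rtimes\sigma$. The latter is the image under $\Phi$ of $\xi(-t_1,t_1)\rtimes\dots\rtimes\xi(-t_n,t_n)\rtimes\Theta_s(x)$, with $(x,s)$ as in Lemma \ref{lem:nonzero}(3). By $(B1)$, $\pi=L(\gamma)$ for some $\gamma$. It is tempered if and only if it equals $T_\gamma$. If moreover its exponents lie in $\alpha+\Z$, then all the factors $\delta[-a_k,a_k]$ in $T_\gamma$ are $1$. With Lemma \ref{lem:nonzero}(2), this proves $(B3)$.
\end{proof}

In particular, \eqref{eq:main}, together with \eqref{eq:tadic} and the reduction of Section 2, covers all irreducible tempered representations of $G_n$. We now come to the general case.

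\begin{theorem}\label{thm:jac}
Let $\pi=L(\gamma)$ be an irreducible representation in $R_{\rho,\sigma}$. Let $\omega\in\R^N$ represent the infinitesimal character of $X(\gamma)$, and let $\Theta$ be any coherent family with $\Theta(\omega)=X(\gamma)$.
\begin{enumerate}
\item[$(C1)$] Formula \eqref{eq:main2} holds, with $\gamma'$ running over the admissible data for the same $U(p,q)$. Distinct pairs $(\tau,\gamma')$ with non-zero coefficient give inequivalent irreducible representations $\tau\otimes L(\gamma')$.
\item[$(C2)$] Let $\tau$ correspond to a simple $\HA_k$-module. The coefficient of $(\tau,\gamma')$ in \eqref{eq:main2} equals the multiplicity of $\tau\otimes X(\gamma')$ in the $\HA_k\otimes U(\fg)$-module $X(\gamma)\otimes(V^*)^{\otimes k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By $(B1)$ we have $\pi=\Phi(\Theta(\omega))$ and $\Phi(\Theta(y))=\sum[\Theta(y):X(\gamma')]L(\gamma')$, where the sum is over admissible $\gamma'$. So \eqref{eq:main2} follows from Proposition \ref{prop:coh}.

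In the cuspidal support of $\Delta(y,\omega)$, the multiplicity of $\nu^t\rho$ minus that of $\nu^{t+1}\rho$ is $\#\{i:\omega_i=t\}-\#\{i:y_i=t\}$. Hence $\tau$ determines $y$ up to order, and with it the infinitesimal character of $X(\gamma')$. The second assertion of $(C1)$ now follows from Lemma \ref{lem:inj}. Finally, $(C2)$ is a restatement of \eqref{eq:tensor}.
\end{proof}

\begin{remark}
The numbers $[\Delta(y,\omega):\tau]$ are values at $1$ of Kazhdan--Lusztig polynomials of $S_N$ \cite{AS,Su}. For $\Theta$ one can take the family described at the end of Section 3. The identities (U2) expand its values in the modules $I(\gamma')$, exactly as in Lemma \ref{lem:wick}. So the only other input in \eqref{eq:main2} is the multiplicity matrix of (U3) and its inverse. Note that $N$ counts the segments in the Langlands data of $\pi$ (twice) and the entries of $x$. It does not grow with the lengths of the segments.
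\end{remark}

\section{Jacquet modules of discrete series}

To apply \eqref{eq:main} to a discrete series given by its admissible triple, one needs the following dictionary. In this proposition only, we assume that the classification of \cite{Moe,MoeT} is available, as it is in characteristic zero. We omit $\rho$ from the arguments of $\epsilon$. For $\alpha=0$ we label the constituents of $\rho\rtimes\sigma$ by $\tau_{\pm1}=T((0,0),(\mp1,\pm1))$, and we normalize $\epsilon$ accordingly, as in \cite[Section 6]{MT}.

\begin{proposition}
Let $(x,s)$ be admissible with $x$ strictly increasing, and let $\pi=T(x,s)$. Then $\Jord_\rho(\pi)=\{2x_i+1:x_i\ge0\}$. On the pair $(2x_i+1,2x_{i+1}+1)$ the function $\epsilon_\pi$ takes the value $-s_is_{i+1}$. When it is defined on single blocks, $\epsilon_\pi(2x_i+1)=(-1)^is_i$.
\end{proposition}

\begin{proof}
By \cite{Moe,MoeT}, $\Jord_\rho(\sigma)$ consists of the numbers $2t+1$ with $t=\beta,\dots,\alpha-1$. Moreover, the multiset union of the segments $[-\frac{c-1}2,\frac{c-1}2]$, $c\in\Jord_\rho(\pi)$, is obtained from the corresponding union for $\sigma$ by adding the exponents $\pm t_j$ of $\pi$. Comparison with $(A3)$ gives $\Jord_\rho(\pi)$.

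The value of $\epsilon_\pi$ on $(2x_i+1,2x_{i+1}+1)$ is $1$ if and only if $\mu^*(\pi)$ has a term with first factor $\delta[x_i+1,x_{i+1}]$ \cite[Section 7]{T2}. Let $y$ be obtained from $x$ by replacing $x_{i+1}$ with $x_i$. This is the only $y$ in \eqref{eq:short} which gives that cuspidal support. By Lemma \ref{lem:nonzero}, $T(y,s)\ne0$ if and only if $s_i\ne s_{i+1}$. This proves the second claim. If $\alpha$ is a positive integer, $\epsilon_\pi$ is not defined on single blocks and we are done.

Let $\beta=\frac12$, and let $x_i$ be the first positive entry. Then $\epsilon_\pi(2x_i+1)=1$ if and only if $\mu^*(\pi)$ has a term with first factor $\delta[\frac12,x_i]$ \cite[Section 7]{T2}. By \eqref{eq:short}, this says that the sequence stays admissible when $x_i$ is replaced with $-\frac12$. For $i=1$ this means $s_1=-1$, and for $i=2$ it means $s_2=1$, as claimed.

Let $\alpha=0$. For $N=2$, formula \eqref{eq:short} contains the term $\delta[1,x_1]\times\delta[1,x_2]\otimes\tau_{s_2}$, so $\epsilon_\pi(2x_2+1)=s_2$. For $N>2$, choose $i$ with $s_i\ne s_{i+1}$ and define $y$ as above. By \cite{MoeT}, $\pi$ embeds into $\delta[-x_i,x_{i+1}]\rtimes\pi''$, where $\pi''$ is the discrete series whose triple is obtained by restriction. By $(B3)$ and the first claim, $\pi''=T(x'',t)$ for some signs $t$. Comparing the terms with first factor $\delta[x_i+1,x_{i+1}]$ by means of \eqref{eq:tadic} and \eqref{eq:short}, we get
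\[
T(y,s)\le\delta[-x_i,x_i]\rtimes T(x'',t).
\]
Now \eqref{eq:HS} and $(A4)$ give $t=s''$. The claim follows by induction on $N$.
\end{proof}

Next we show that Kazhdan--Lusztig polynomials occur in the Jacquet modules of discrete series, for every $\rho$ and $\sigma$. Let $r$ be even, and choose
\[
\alpha\le b_1<\dots<b_r<c_1<\dots<c_r
\]
in $\alpha+\Z$. For $w\in S_r$ put
\[
x=(\beta,\dots,\alpha-1,c_1,\dots,c_r),\qquad y^w=(\beta,\dots,\alpha-1,b_{w(1)},\dots,b_{w(r)}).
\]
Let $s$ consist of $\lfloor\alpha\rfloor$ entries $1$ followed by $r$ alternating signs. Let $L_w$ be the Langlands subquotient of $\Delta(y^w,x)$, and write $y=y^{\mathrm{id}}$.

\begin{proposition}\label{prop:KL}
For $v\in S_r$, the multiplicity of $L_v\otimes T(y,s)$ in $\mu^*$ of the discrete series $T(x,s)$ is $\sum_{w\le v}P_{w,v}(1)$. This is the total dimension of the intersection cohomology of the Schubert variety of $v$.
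\end{proposition}

\begin{proof}
The terms of \eqref{eq:short} whose first factor has the cuspidal support of $L_v$ are those indexed by the $y^w$. We have $[\Delta(y^w,x):L_v]=P_{w,v}(1)$ by \cite{AS,Su}. In view of Proposition \ref{prop:irr}, it remains to show that $[\Theta_s(y^w):\Theta_s(y)]=1$ for every $w$.

Put $y^0=(\beta,\dots,\alpha-1,\alpha,\dots,\alpha)$. Composing $\Theta_s$ with a permutation of the last $r$ coordinates gives a coherent family, and such a permutation fixes $y^0$. By (U4), translation from $y$ to $y^0$ therefore takes each $\Theta_s(y^w)$ to $\Theta_s(y^0)$. This module is irreducible by (U1), because the last $r$ signs alternate. By (U4) again, $\Theta_s(y)$ is the only irreducible module which translates to it. So $\Theta_s(y)$ has coefficient one in $\Theta_s(y^w)$.
\end{proof}

\begin{remark}\label{rem:seg}
We close by indicating how the formulas of \cite{MT} appear in this picture. Section 4 is valid for any signature, so we may take $p=q=1$ whatever the value of $\alpha$. Write $\Theta_\pm=\Theta_{(\mp1,\pm1)}$. For $a\le b$ in $\alpha+\Z$, the principal series of $U(1,1)$ decomposes as
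\[
\xi(a,b)\rtimes1=\Theta_+(a,b)+\Theta_-(a,b)+E(a,b),
\]
where $E(a,b)$ has dimension $b-a$. By Propositions \ref{prop:irr} and \ref{prop:ind}, the images of the three terms are irreducible or zero, and their sum is $\delta[-a,b]\rtimes\sigma$. For $a+b\ge0$ they are the terms denoted in \cite{MT} by $\delta([\nu^{-a}\rho,\nu^b\rho]_\pm;\sigma)$ and $L_\alpha(\delta([\nu^{-a}\rho,\nu^b\rho]);\sigma)$. Proposition \ref{prop:coh} reads
\[
\mu^*(\Phi(\Theta_\pm(c,d)))=\sum_{a\le c,\ b\le d}\delta[a+1,c]\times\delta[b+1,d]\otimes\Phi(\Theta_\pm(a,b)).
\]
For $a>b$, (U2) gives $\Theta_\pm(a,b)=\Theta_\pm(b,a)+E(b,a)$. For $a+b=-1$, the $\fk$-types show that $\Phi(\Theta_\pm(a,b))$ is $\sigma$ if $a\ge\mp\alpha$, and zero otherwise. With $a=-i-1$ and $b=j$, we obtain the three sums in the first main formula of \cite{MT}. The second main formula arises in the same way from the coherent family $E$, extended by $E(b,a)=-E(a,b)$.
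\end{remark}

\end{document}
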